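\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[nosort]{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TMF}{\mathrm{TMF}}

\begin{document}

\begin{center}
{\LARGE\bfseries Global Anomalies and 't Hooft Flux\\[.3cm]
in the 10d Sugimoto String Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.8cm}

\noindent
The brane spectrum of the 10d non-supersymmetric $\mathfrak{sp}(16)$ string indicates that its gauge group is $Sp(16)/\Z_2$, but global anomalies have been shown to cancel only for bundles that lift to $Sp(16)$.
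We prove that, with the Ramond--Ramond fields quantized in twisted symplectic K-theory, the total anomaly is trivial on every closed spin 11-manifold and for every 't~Hooft flux.
The discrete Ramond--Ramond fields are essential: the Green--Schwarz 2-form alone leaves an anomaly of order eight on $\RP^{11}$, even for the trivial gauge bundle.
We trace this anomaly to a $\Z_2$-valued 4-brane tadpole, and show that both Bianchi identities can be solved in every flux sector.

\tableofcontents

\section{Introduction}

The global form of a gauge group decides which bundles enter the path integral, and each additional class of bundles can carry a new global anomaly.
For non-supersymmetric orientifolds in ten dimensions, the global form has recently been extracted from the spectra of their branes \cite{LL,FLLR,LR}.
It is natural to ask whether the resulting groups pass the anomaly test.

Our subject is the Sugimoto model \cite{Sugimoto}, the orientifold of type IIB with gauge algebra $\mathfrak{sp}(16)$.
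Larotonda and Lin \cite{LL} matched the local anomaly inflow onto its 1- and 5-branes, and found that the states on these branes and on the 4-brane are center-invariant.
This supports the suggestion \cite{BDDM} that the gauge group is $G=Sp(16)/\Z_2$.
A center-invariant spectrum is necessary for this, but not sufficient.
The theory must also be anomaly-free on $G$-bundles whose 't~Hooft flux $w\in H^2(\,\cdot\,;\Z_2)$, the obstruction to a lift to $Sp(16)$, is non-zero.

The existing results on global anomalies of this model assume $w=0$.
Basile, Debray, Delgado and Montero \cite{BDDM} showed that spin 11-manifolds with an $Sp(16)$-bundle and a trivialization of $\frac12p_1+c_2$ are boundaries.
With $c_2$ taken in the $\mathbf{32}$, however, the Bianchi identity of the model is $p_1+c_2=0$, and we will see that the factor of two matters.
Hosseini, Tachikawa and Zhang \cite{HTZ}, building on work of Freed \cite{Freed}, quantized the Ramond--Ramond (RR) fields in symplectic K-theory and found that all anomalies then cancel for $Sp(16)$-bundles.
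In the presence of flux the K-theory must be twisted by $w$, as in the general framework of \cite{DFM}.
To our knowledge this case has remained open.

In this work we settle it.
Let $Y$ be a closed spin 11-manifold and $w\in H^2(Y;\Z_2)$.
We write $\cS(Y,w)$ for the set of twisted K-theory classes of gauge bundles for which both Green--Schwarz forms $X_4$ and $X_8$ are exact, and $\cA(V)\in\R/\Z$ for the fermion anomaly corrected by the Green--Schwarz term.
Our results are the following.
\begin{itemize}
\item[(A)] For every $Y$ and every $w$, the set $\cS(Y,w)$ is finite and non-empty, and the total anomaly of the fermions and RR fields is trivial:
\begin{equation}\label{eq:main}
Z(Y,w):=\frac{1}{\sqrt{|\cS(Y,w)|}}\sum_{V\in\cS(Y,w)}e^{2\pi i\cA(V)}=1\,.
\end{equation}
\item[(B)] The 2-form alone does not cancel the anomaly.
The trivial bundle on $\RP^{11}$ satisfies $p_1+c_2=0$ in integral cohomology, and has $\cA=\pm\frac18$.
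\item[(C)] If $V\in\cS(Y,w)$ reduces over the 5-skeleton to an $SU(16)/\Z_2$-bundle with instanton class $\frac12p_1$, then $\cA(V)=0$.
The two obstructions to such a reduction are the 5-brane and 4-brane tadpoles.
\end{itemize}
The identification of $Z$ with the total anomaly is the construction of \cite{HTZ} applied to twisted classes.
It is our only physical input beyond the massless spectrum.

To prove \eqref{eq:main} we show that $Z$ is a bordism invariant, and then use surgery to collapse the sum to a single $SU(16)/\Z_2$-bundle.
The anomaly of that bundle is removed by an argument of Tachikawa and Yamashita \cite{TY} based on topological modular forms.
Their argument assumes that a worldsheet theory supplies a class in $\TMF$; we construct the class we need directly.

Section \ref{sec:anomaly} defines the anomaly and derives (B).
Section \ref{sec:flux} proves (A) and (C), using one statement about $SU(16)/\Z_2$-bundles which is established in Section \ref{sec:tmf}.
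We carry type I along for part of the way, because it provides the bundle to which the sum collapses.
Two appendices contain the K-theory we use.

\section{Global anomalies in orientifolds of IIB}
\label{sec:anomaly}

We first set up the anomaly for bundles with flux, and then explain why the 2-form has to be supplemented by discrete fields.

\subsection{Fermion anomalies and the Green--Schwarz term}

Fix a cocycle representing $w$.
The Chan--Paton bundle $V$ is \emph{twisted}: its transition functions close only up to the signs given by this cocycle.
It is real in type I and quaternionic in the Sugimoto model, so it defines a class in $\cK^0$, where
\begin{equation}
\cK=KO_w\quad\text{(type I)}\,,\qquad \cK=KSp_w\quad\text{(Sugimoto)}\,.
\end{equation}
Ranks and Chern characters always refer to the associated complex bundle, and $V$ has rank 32.
See Appendix \ref{app:K} for the properties of $\cK$.

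The signs cancel in $\Lambda^2V$, which is an ordinary real bundle in both models.
For a virtual bundle $V=V_+-V_-$ we set $\Lambda^2V=\Lambda^2V_++S^2V_--V_+\otimes V_-$, so that
\begin{equation}\label{eq:chL2}
\ch\Lambda^2V=\tfrac12\Big[(\ch V)^2-\sum_k2^k\ch_kV\Big]\,.
\end{equation}
The open string fermions, the gravitino and the dilatino together contribute like a Majorana--Weyl fermion valued in
\begin{equation}\label{eq:E}
E=\Lambda^2V+\tilde T+8\,,
\end{equation}
where $\tilde T$ is the tangent bundle minus its rank.
It is convenient to define forms $\mu$, $u_4$ and $u_8$ by
\begin{equation}\label{eq:mu}
\mu=32+p_1+\frac{p_1^2+4p_2}{192}\,,\qquad \ch V-\mu=u_4+u_8+\dots\,.
\end{equation}
The anomaly polynomial is then $\frac12[\hat A\ch E]_{12}=X_4\wedge X_8$, with
\begin{equation}\label{eq:X}
X_4=\frac c2\,u_4\,,\qquad X_8=\frac1c\Big(u_8-\frac{p_1}{48}\,u_4\Big)\,.
\end{equation}
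Inflow fixes $c=1$ in type I and $c=2$ in the Sugimoto model \cite{LL}.
In the latter case $X_4=-c_2(V)-p_1$.

For a real bundle $F$ on a closed spin 11-manifold $Y$, let $\xi(F)=\frac14(\eta+\dim\ker)\in\R/\Z$ be the eta invariant of the Dirac operator in the normalization for Majorana--Weyl fermions.
We orient boundaries so that $\xi(F)=\frac12\int_X\hat A\ch F$ mod 1 when the data extend over a spin manifold $X$ with $\partial X=Y$ \cite{APS}.
If $X_4=dH_3$, the anomaly \cite{DaiFreed} left by the Green--Schwarz term is
\begin{equation}\label{eq:A}
\cA(V)=\xi(E)-\int_YH_3\wedge X_8\ \in\R/\Z\,.
\end{equation}
We will evaluate it on the set
\begin{equation}
\cS(Y,w)=\{V\in\cK^0(Y)\ |\ \ch V=\mu\ \text{in }H^*(Y;\Q)\}\,,
\end{equation}
whose elements are the classes of rank 32 for which both $dH_3=X_4$ and $dH_7=X_8$ have solutions.
Each is represented by an actual bundle.
On $\cS$, the value \eqref{eq:A} does not depend on $H_3$, and the index theorem on $Y\times[0,1]$ shows that it does not depend on the metric or connection.

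\subsection{A residual anomaly on \texorpdfstring{$\RP^{11}$}{RP11}}
\label{sec:RP}

Let $Y=\RP^{11}$ with the round metric, and let $\ell$ be its tautological real line bundle.
There are no harmonic spinors.
A flat real bundle on which the deck transformation has trace $\chi$ has $\eta=\pm\chi/2^6$ \cite{APS}, hence $\xi=\pm\chi/256$, with the sign set by the spin structure.
We have $\tilde T=12\ell-12$.
We may use the flat connection on it, since the Chern--Simons 11-form comparing it with the Levi-Civita connection is $O(12)$-invariant and therefore zero.
Thus $\tilde T+8$ contributes $\chi=-16$.

Consider the flat $Sp(16)$-bundles $V_m=(16-m)\,\mathbb H\oplus m\,(\mathbb H\otimes\ell)$.
The forms $X_4$ and $X_8$ vanish, and the trace on $\Lambda^2V_m$ is $\frac12[(32-4m)^2-32]$.
Therefore
\begin{equation}\label{eq:RP}
\cA(V_m)=\pm\frac{(m-6)(m-10)}{32}\,.
\end{equation}
Let $a$ generate $H^4(\RP^{11};\Z)=\Z_2$.
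The spin class $\lambda=\frac12p_1$ equals $3a=a$, so $p_1=0$, while $c_2(V_m)=ma$.
The integral Bianchi identity thus holds for all even $m$.
For $m=0$, however, \eqref{eq:RP} gives $\pm\frac{15}8$, which has order eight.
This proves (B).
Type I is not affected, because there the trivial bundle violates the Bianchi identity $\lambda=0$.

\subsection{Discrete RR fields and the total anomaly}

In \cite{HTZ} the RR fields are edge modes of an 11d Chern--Simons theory.
Its field is a differential K-theory class $\check a$, and its action is the quadratic function $\xi(\Lambda^2(V+\check a))-\xi(\Lambda^2V)$.
After multiplying by the fermion phase $e^{2\pi i\xi(E)}$, the gauge bundle is absorbed in a shift of $\check a$.
The integrals over the 11-, 7- and 3-form components then impose, in turn, that the rank is 32, that $X_4$ is exact and that $X_8$ is exact.
What remains, up to a positive normalization, is the sum $Z$ in \eqref{eq:main}.
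Nothing here requires $w=0$, since $\Lambda^2$ removes the twist, and we take $Z(Y,w)$ as the definition of the total anomaly.

The sum is a Gauss sum.
If $\cS$ is non-empty, it is a coset of the finite torsion subgroup $\cT\subset\cK^0(Y)$.
For $y,y'\in\cT$, the relation $\Lambda^2(y+y')=\Lambda^2y+\Lambda^2y'+y\otimes y'$ and \eqref{eq:X} give
\begin{equation}\label{eq:quad}
\begin{split}
&\cA(V+y+y')-\cA(V+y)-\cA(V+y')+\cA(V)=b(y,y')\,,\\
&b(y,y')=\xi(y\otimes y')-\frac12\int_Y\hat A\wedge C\wedge\ch y'\,,\qquad dC=\ch y\,.
\end{split}
\end{equation}
This is the linking pairing on $\cT$, which is perfect.

We will use the following consequence twice.
Suppose that $\cA$ is constant on $V+\cT_0$ for a subgroup $\cT_0\subset\cT$.
By \eqref{eq:quad}, $\cT_0$ lies in its annihilator $\cT_0^\perp$, and the sum over a coset $V+y+\cT_0$ vanishes unless $y\in\cT_0^\perp$.
Since $|\cT|=|\cT_0|\,|\cT_0^\perp|$, we obtain
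\begin{equation}\label{eq:loc}
Z=\frac1{\sqrt{|\cT_0^\perp/\cT_0|}}\sum_{y\in\cT_0^\perp/\cT_0}e^{2\pi i\cA(V+y)}\,.
\end{equation}

As a check, return to $\RP^{11}$ with $w=0$.
The Atiyah--Hirzebruch spectral sequence gives $|\cT|\le16$, and $y=V_1-V_0$ has $b(y,y)=\pm\frac1{16}$ by \eqref{eq:RP}.
Hence $\cS=\{V_0,\dots,V_{15}\}$, and
\begin{equation}
Z=\frac14\,e^{\mp2\pi i/8}\sum_{m=0}^{15}e^{\pm2\pi i(m-8)^2/32}=1\,.
\end{equation}

\section{Anomaly cancellation with 't Hooft flux}
\label{sec:flux}

We now turn to arbitrary $Y$ and $w$.
The first two steps are identical for type I and the Sugimoto model.

\subsection{Solving the Bianchi identities}

Let $X$ be a compact spin 12-manifold with a flux $w$, without closed components, and let $Y=\partial X$.
By duality, the lattices
\begin{equation}
\Gamma=\ch\cK^0(X)\subset H^{4*}(X;\Q)\,,\qquad\Gamma'=\ch\cK^0(X,Y)\subset H^{4*}(X,Y;\Q)
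\end{equation}
are dual to each other under $\langle x,y\rangle=\frac12\int_X\hat A\,x\,y$.
Let $\iota$ be the map from relative to absolute cohomology, and let $\cH\subset H^{4*}(X;\Q)$ be its image, which consists of the classes that vanish on $Y$.

Write $\hat A=1+\hat A_4+\hat A_8+\dots$, with $\hat A_4=-p_1/24$ and $\hat A_8=(7p_1^2-4p_2)/5760$.
From \eqref{eq:mu} one finds $\hat A\mu=32+8\hat A_4+2\hat A_8$ through degree eight.
A class in $\cK^0(X,Y)$ has rank zero, and its $\Lambda^2$ is a real virtual bundle trivialized on $Y$, whose Dirac index is even.
If $y\in\Gamma'$ is the Chern character of the class, then by \eqref{eq:chL2} half of this index is
\begin{equation}\label{eq:char}
\tfrac12\langle y,y\rangle-\int_X\big(16\,y_{12}+4\hat A_4\,y_8+\hat A_8\,y_4\big)
=\tfrac12\langle y,y\rangle-\langle\mu,y\rangle\ \in\Z\,.
\end{equation}

The annihilator of $\cH$ is $\ker\iota$.
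Hence $\Gamma+\cH$ consists of the classes that pair integrally with $\Gamma'\cap\ker\iota$.
For $y\in\ker\iota$ we have $\langle y,y\rangle=0$, so \eqref{eq:char} shows that $\mu\in\Gamma+\cH$.
In other words,
\begin{equation}\label{eq:ext}
\text{there is a class }\ \tilde V\in\cK^0(X)\ \text{ with }\ \tilde V|_Y\in\cS(Y,w)\,.
\end{equation}
Applying this to a cylinder, we conclude that $\cS(Y,w)$ is non-empty for every closed $Y$.
Taking $Y=M_{10}\times S^1$, we also see that every closed spin 10-manifold carries, for each $w$, a $G$-bundle with $X_4$ and $X_8$ exact.

\subsection{Bordism invariance}
\label{sec:bordism}

Next we compute $Z$ for $Y=\partial X$, adapting the treatment of ordinary linking forms in \cite{BM}.
Choose $\tilde V$ as in \eqref{eq:ext}, and put $V=\tilde V|_Y$ and $u=\ch\tilde V-\mu\in\cH$.
The pairing induces a non-degenerate form on $\cH$, for which $L=\iota\Gamma'$ is an integral lattice with dual $L^*=\Gamma\cap\cH$.
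The space $\cH$ lives in degrees four and eight.
These two parts are Poincar\'e dual and the second is isotropic, so the signature is zero.

If $x\in\cK^0(X)$ has $\ch x\in\cH$, then the index theorem and \eqref{eq:X} give
\begin{equation}\label{eq:Abound}
\cA(V+x|_Y)=\int_XX_4\wedge X_8-\int_YH_3\wedge X_8=\tfrac12\langle u+\ch x,u+\ch x\rangle\mod1\,.
\end{equation}
In particular $\cA$ is constant on $V+\cT_0$, where $\cT_0$ is the restriction of the torsion subgroup of $\cK^0(X)$.

The elements of $\cT_0$ are the Bocksteins of the classes $\alpha|_Y$ with $\alpha\in\cK^{-1}(X;\R/\Z)$.
Linking $y\in\cT$ with such an element amounts, up to sign, to pairing $\alpha$ with the coboundary $\delta y\in\cK^1(X,Y)$.
The latter pairing is perfect, so $y\in\cT_0^\perp$ exactly when $\delta y=0$, that is, when $y$ extends over $X$.
Taking the Chern character of an extension thus identifies $\cT_0^\perp/\cT_0$ with $L^*/L$.
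By \eqref{eq:loc} and \eqref{eq:Abound},
\begin{equation}
Z(\partial X,w)=\frac1{\sqrt{|L^*/L|}}\sum_{x\in L^*/L}e^{\pi i\langle u+x,u+x\rangle}\,.
\end{equation}
Equation \eqref{eq:char} says that $\langle y,y\rangle\equiv2\langle u,y\rangle$ mod 2 for all $y\in L$.
Under this condition, van der Blij's formula \cite{vdB,BM} evaluates the right-hand side as $e^{2\pi i\,\mathrm{sign}(L)/8}$, which is 1.

Since $Z$ is multiplicative under disjoint union, it is a character of the bordism group $\Omega_{11}^{\mathrm{Spin}}(K(\Z_2,2))$.
This is a finite 2-group, because $\Omega^{\mathrm{Spin}}_{11}=0$ and the reduced homology groups of $K(\Z_2,2)$ are finite 2-groups.
We will not need its precise value; see \cite{Davis,Kneissl} for related computations.
For $w=0$ we have recovered the result of \cite{HTZ}.
In general, we have learned that the order of $Z(Y,w)$ is a power of two.

\subsection{Reduction to \texorpdfstring{$SU(16)/\Z_2$}{SU(16)/Z2}}
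\label{sec:reduction}

By surgery below the middle dimension \cite{Kreck}, every bordism class contains a manifold for which the map $Y\to BSpin\times K(\Z_2,2)$ is 5-connected.
We call such a manifold \emph{reduced}.
It is simply connected, and Poincar\'e duality gives
\begin{equation}\label{eq:hom}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
k&0&1&2&3&4\\\hline
H_k(Y;\Z)=H^{11-k}(Y;\Z)&\Z&0&\Z_2&0&\Z\oplus\Z_4
\end{array}
\end{equation}
In particular $H^2(Y;\Z)=0$, $H^4(Y;\Z)=\Z$ and $H^2(Y;\Z_2)=\{0,w\}$.

Call a class in $\cK^0$ \emph{unitary} if it is of the form $W\oplus\overline W$ for a twisted complex class $W$.
The only obstruction is a class $\epsilon V\in\cK^{-1}$ with $2\epsilon V=0$, see \eqref{eq:wood}.
Let $F^p$ denote the subgroup of classes that vanish on the $(p-1)$-skeleton.
We claim that on a reduced manifold, $F^7\cK^{-1}(Y)$ is torsion-free in both models.

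Any torsion lies in the subgroup $F'\subset F^7\cK^{-1}(Y)$ on which the degree-seven Chern character vanishes.
This subgroup contains $F^{11}\cong\Z$.
The other graded pieces of $F'$ are subquotients of the torsion subgroup $\Z_4\subset H^7(Y;\Z)$ and, in type I only, of $H^8(Y;\Z_2)=\Z_2$ and $H^9(Y;\Z_2)=\Z_2$.
This bounds the index of $F^{11}$ in $F'$.

To saturate the bound, take the map $\CP^2\to BSpin\times K(\Z_2,2)$ which is constant on the first factor and $w_2(\CP^2)$ on the second.
It lifts to $Y$, and by general position to an embedding, whose homology class is torsion.
The normal bundle $N$ has rank seven, $w_2(N)=w$ and $\hat A(N)^{-1}=\hat A(\CP^2)$.
Its Thom class therefore gives an element $U\in F'\subset KO_w^{7}(Y)=KO_w^{-1}(Y)$ with $\int_Y\ch U=\pm\hat A[\CP^2]=\mp\frac18$.
In the Sugimoto model we replace $U$ by $U\otimes\mathbb H$.
Altogether,
\begin{equation}
\renewcommand{\arraystretch}{1.3}
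\begin{array}{c|c|c|c}
&[F':F^{11}]&\int_Y\ch F^{11}&|\int_Y\ch U|\\\hline
\text{type I}&\le16&2\Z&1/8\\
\text{Sugimoto}&\le4&\Z&1/4
\end{array}
\end{equation}
In both rows the bound is already attained by the images under $\int_Y\ch:F'\to\Q$.
This map is therefore injective, which proves the claim.

It follows that a class on a reduced manifold is unitary as soon as it is unitary on the 6-skeleton.
In the Sugimoto model the 5-skeleton suffices, because $\pi_7KSp=0$ implies $F^6\cK^{-1}=F^7\cK^{-1}$.

\subsubsection*{Type I}

Take any type I solution $V_{\mathrm I}\in\cS(Y,w)$ on a reduced manifold.
It defines an $SO(32)/\Z_2$-bundle.
The obstructions $w^\pm\in H^2(Y;\Z_2)$ to its two half-spinor bundles satisfy $w^++w^-=w$, so one of them vanishes.
After a choice of orientation, the structure group thus lifts to the group $Spin(32)/\Z_2$ that contains
\begin{equation}
H=SU(16)/\Z_2\,.
\end{equation}
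The coset $Spin(32)/SU(16)$ is 5-connected, so the bundle reduces to $H$ over the 6-skeleton.
Hence $V_{\mathrm I}=W\oplus\overline W$ on all of $Y$.

\subsubsection*{Sugimoto model}

The bundle $W\oplus\overline W$ also has a quaternionic structure, with the same Chern character.
So on a reduced manifold the Sugimoto model has a unitary solution as well.

For any unitary solution, $\det W$ is an ordinary line bundle, which is trivial because $H^2(Y;\Z)=0$.
Thus $W$ is an $H$-bundle.
The cocharacter lattice of $H$ lies in the even lattice $D_{16}^+$, so $\ch_2W$ comes from an integral instanton class $\kappa\in H^4(BH;\Z)$.\footnote{For a compact connected group, $H^4$ of the classifying space is the group of Weyl-invariant integer-valued quadratic forms on the cocharacter lattice \cite{Henriques}.}
Exactness of $X_4$ gives $\kappa=\lambda$ rationally, hence integrally in $H^4(Y;\Z)=\Z$.
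We are now in the situation of the following statement, whose proof occupies Section \ref{sec:tmf}.
\begin{itemize}
\item[(U)] Let $W$ be an $H$-bundle on a closed spin 11-manifold, with $\kappa=\lambda$ and $V=W\oplus\overline W\in\cS$.
Then $\cA(V)$ has finite odd order.
\end{itemize}

\subsection{Evaluating the Gauss sum}
\label{sec:eval}

Let $Y$ be reduced, $\cK=KSp_w$, and let $V\in\cS$ be unitary.
Since $H^4(Y;\Z)=\Z$ and $H^8(Y;\Z)=0$, the torsion subgroup is $\cT=F^5\cK^0(Y)$.
Its graded pieces are subquotients of $H^5(Y;\Z_2)$ and $H^6(Y;\Z_2)$, so it is a 2-group.
The function $Q(y)=\cA(V+y)-\cA(V)$ obeys $Q(ny)=nQ(y)+\binom n2b(y,y)$ by \eqref{eq:quad}, so its values have 2-power order.

Let $\cT_0=F^6\cK^0(Y)$.
For $y\in\cT_0$ the class $V+y$ is unitary on the 5-skeleton, hence unitary.
By (U), $Q(y)$ also has odd order, so it vanishes.
Thus $\cA$ is constant on $V+\cT_0$.

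Moreover, $\cT_0^\perp=\cT_0$.
To see this, let $Y_1$ be a compact regular neighborhood of the 5-skeleton, and suppose that $y\in\cT$ is non-zero on $Y_1$.
By duality it pairs non-trivially with some class in $\cK^{-1}(Y_1,\partial Y_1;\R/\Z)$.
Extend this class by zero, and let $y'\in\cT$ be its Bockstein.
Then $b(y,y')\ne0$, and $y'$ vanishes on the complement of $Y_1$.
As $5+5<11$, the 5-skeleton can be pushed into that complement, so $y'\in\cT_0$.
Hence $y\notin\cT_0^\perp$.

The sum \eqref{eq:loc} therefore has a single term,
\begin{equation}
Z(Y,w)=e^{2\pi i\cA(V)}\,.
\end{equation}
The left-hand side has 2-power order by Section \ref{sec:bordism}, and the right-hand side has odd order by (U).
Both are equal to 1.
Since every bordism class has a reduced representative, this proves (A).

\subsection{The 4-brane tadpole}

We can now identify the constraint that the 2-form misses.
Let
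\begin{equation}\label{eq:B}
\cB=\text{homotopy fiber of }\ \kappa-\lambda:\ BSpin\times BH\to K(\Z,4)\,.
\end{equation}
The hypothesis of (C) is that $Y\to BSpin\times BG$ lifts to $\cB$ over the 5-skeleton.
The map $\cB\to BSpin\times K(\Z_2,2)$ is an isomorphism on $\pi_k$ for $k\le5$.
It follows that the fiber of $\cB\to BSpin\times BG$ is 2-connected, with $\pi_3=\Z$ and $\pi_4=\pi_4(Sp(16))=\Z_2$.
So there are two obstructions.
The first is the integral class $X_4$, which is the 5-brane tadpole.
The second has degree five and takes values in the group $\Z_2$ of 4-brane charges.\footnote{The relation between torsion brane charges and global gauge anomalies in this model was discussed by probe arguments in \cite{GL}.}

To prove (C), take the Moore--Postnikov factorization $\cB\to\cB'\to BSpin\times BG$, in which the first map has 4-connected fiber, and the fiber of the second has only these two homotopy groups.
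A lift to $\cB'$ over the 5-skeleton extends over $Y$.
Surgery then gives a bordism over $\cB'$ from $(Y,V)$ to a pair $(Y',V')$ with $Y'\to\cB'$ 5-connected.
In particular $Y'$ is reduced.

The form $X_4$ is exact on the bordism, since $H^4(\cB';\Q)=H^4(\cB;\Q)$, and $X_8$ is exact on $Y'$ by \eqref{eq:hom}.
Hence $V'\in\cS$ and $\cA(V')=\cA(V)$.
Over the 5-skeleton $Y'$ lifts to $\cB$, so $V'$ is unitary and $\cA(V')$ has odd order.
By Section \ref{sec:eval}, all values of $\cA$ on a reduced manifold have 2-power order.
Therefore $\cA(V)=0$.

This agrees with Section \ref{sec:RP}.
For even $m$, the bundle $V_m$ comes from the $SU(16)$-bundle $W=(16-m)\,\mathbb C\oplus m\,(\mathbb C\otimes\ell)$, which has $\kappa=\binom m2a$.
So $\kappa=\lambda$ when $m\equiv2$ mod 4, and these are exactly the even values for which \eqref{eq:RP} vanishes.

\section{The anomaly of \texorpdfstring{$SU(16)/\Z_2$}{SU(16)/Z2}-bundles}
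\label{sec:tmf}

It remains to prove (U).
Let $M$ be the Thom spectrum of $-\tilde T$ over the space $\cB$ in \eqref{eq:B}.
Its homotopy groups are the bordism groups of spin manifolds with an $H$-bundle and a trivialization of $\kappa-\lambda$.
We write $\tilde\cB$ and $\tilde M$ for the same objects with $H$ replaced by $SU(16)$.
The space $\tilde\cB$ is 3-connected, and $\pi:\tilde\cB\to\cB$ is a principal fibration with fiber $B\Z_2$, hence a rational equivalence.
The rational cohomology of $\cB$ is even, so $\pi_{11}M$ is finite.

\subsection{From the anomaly to topological modular forms}

The Dirac index coupled to the bundle $E$ of \eqref{eq:E} defines a map $\ind_E:M\to KO$.
Let $(Y,W)$ be as in (U).
After replacing $Y$ by an odd number of copies, we may assume that $n=2^r$ copies of it bound a manifold $X$ over $\cB$.
This gives an element of $\pi_{12}(M;\Z_n)$.
The mod $n$ index theorem \cite{FM} computes its image in $\pi_{12}(KO;\Z_n)=\Z_n$ as
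\begin{equation}
\frac12\int_X\hat A\ch E-n\,\xi(E)=-n\,\cA(V)\mod n\,,
\end{equation}
where we used that $X_4$ is exact on $X$.
It therefore suffices to show that $\ind_E$ vanishes on $\pi_{12}(M;\Z_n)$.

We use the following facts about the spectrum $\TMF$.
The group $\pi_{2k}\TMF\otimes\Q$ is the space of rational weakly holomorphic modular forms of weight $k$, and the $q$-expansion lifts to a map $\TMF\to KO((q))$ \cite{HL}.
One has $\pi_{-21}\TMF=0$ \cite{BR,TY}.
Finally, a virtual bundle with a string structure has a Thom class in $\TMF$ \cite{AHR}.
Rationally, this is the ordinary Thom class times $\prod\sigma(x)/x$ over the Pontryagin roots, where
\begin{equation}\label{eq:sigma}
\sigma(x)=2\sinh\frac x2\,\prod_{k\ge1}\frac{(1-q^ke^x)(1-q^ke^{-x})}{(1-q^k)^2}\,.
\end{equation}
The Weierstrass $\sigma$-function differs from \eqref{eq:sigma} by a Gaussian factor, which drops out for string bundles.

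Following \cite{TY}, let $\rho:\Sigma^{32}\TMF\to KO$ be the map which multiplies the $q$-expansion by the discriminant $\Delta$ and takes the constant term.
It vanishes on $\pi_{12}(\Sigma^{32}\TMF)=\pi_{-20}\TMF$, because a weakly holomorphic form of weight two has no constant term.
Since $\pi_{-21}\TMF=0$, it also vanishes on $\pi_{12}$ with $\Z_n$ coefficients.
From now on $KO$ and $\TMF$ are completed at 2, which does not change these groups with coefficients.
Statement (U) follows once we construct a map
\begin{equation}\label{eq:goal}
\Phi:M\to\Sigma^{32}\TMF\qquad\text{with}\qquad\rho\circ\Phi\simeq\ind_E\,.
\end{equation}

\subsection{Orbifolding the Euler class}

Over $\tilde\cB$ the real virtual bundle $W-\tilde T$ is string.
Restricting its Thom class to the zero section of $W$ gives an Euler class $e(W)\in\TMF^{32}(\tilde M)$.
We obtain $\Phi$ by integrating it over the fiber $B\Z_2$, which is the topological counterpart of the GSO projection on 32 free fermions.\footnote{This description of orbifold genera goes back to \cite{AF,Ganter}.
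Transfers of Euler classes along finite subgroups are used in a similar way, in equivariant $\TMF$, in \cite[App.~G.2]{MSW}.}

The integral exists in the localization $R=L_{K(2)}\TMF$ at the prime 2.
Indeed, $K(2)$-local cohomology has a push-forward along fibrations with fiber $B\Z_2$, compatible with base change and with maps of coefficients \cite{HS}.
We set
\begin{equation}
\Phi_R=\pi_*\,e(W)\ \in R^{32}(M)\,.
\end{equation}
To compute it, we map $R$ to the Morava theory $\mathsf E$ of the universal deformation $C$ of the supersingular elliptic curve.
The kernel of $\pi_*R\to\pi_*\mathsf E$ is torsion \cite{TMFbook}.
For a coordinate $t$ at the origin of $C$ we have $\mathsf E^*(BU(1))=\mathsf E^*[[t]]$, and $\mathsf E^*(B\Z_2)$ is the ring of functions on the 2-torsion subgroup $C[2]$.
The push-forward to a point is \cite{Ganter}
\begin{equation}\label{eq:HKR}
f\ \longmapsto\ \frac12\sum_{z\in C[2]}f(z)\,.
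\end{equation}

Let $X$ be a closed manifold over $\tilde\cB$, with Pontryagin roots $y_a$, and let $x_1,\dots,x_{16}$ be the Chern roots of $W$.
By base change along $\pi$, the value $\Phi_R(X)$ is the integral of $e(W\otimes\ell)$ over $B\Z_2\times X$, where $\ell$ is the tautological line bundle.
We extend this class over $BU(1)$, with tautological bundle $\mathcal L$ and $z=c_1(\mathcal L)$, by considering
\begin{equation}\label{eq:What}
W\otimes\mathcal L+2\mathcal L-2\mathcal L^3-\tilde T\,.
\end{equation}
This bundle is string, since the coefficient of $z^2$ in its $p_1$ is $16+2-18=0$.
On $B\Z_2$ it restricts to $W\otimes\ell-\tilde T$.
The spin structures agree, because the square root $\mathcal L^6$ of the determinant becomes trivial.
The string structures then agree too, as $H^3(B\Z_2\times\tilde\cB;\Z)=0$.

Multiply the string Thom class of \eqref{eq:What} by the complex Thom class of $2\mathcal L^3-2\mathcal L$ defined by $t$, which restricts to 1 on $B\Z_2$.
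Then restrict to the zero section of $W\otimes\mathcal L$ and integrate over $X$.
The result is an element of $\mathsf E^*[[t]]$ which extends $\int_Xe(W\otimes\ell)$, and whose rational expansion is
\begin{equation}\label{eq:f}
f(z)=\frac{t(3z)^2}{t(z)^2}\,\frac{\sigma(z)^2}{\sigma(3z)^2}\int_X\prod_a\frac{y_a}{\sigma(y_a)}\prod_{i=1}^{16}\sigma(x_i+z)\,.
\end{equation}
This is the expansion of a rational function on $C$.
In Weierstrass normalization, $\sum_ix_i=0$ gives
\begin{equation}
\frac{\sigma(z)^2}{\sigma(3z)^2}\prod_i\sigma(x_i+z)
=\frac1{\psi_3(z)^2}\exp\Big(-\sum_{k\ge2}\frac{\wp^{(k-2)}(z)}{k!}\sum_ix_i^k\Big)\,,
\end{equation}
where $\psi_3(z)=\sigma(3z)/\sigma(z)^9$ is the third division polynomial.
At $z=0$ the two prefactors in \eqref{eq:f} cancel.
At the other 2-torsion points $t(3z)=t(z)$ and $\psi_3(z)\neq0$.
The sum \eqref{eq:HKR} is therefore the value on $C$ of a weakly holomorphic modular form with rational coefficients, which we may compute over $\mathbb C$.

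Write $\sigma=\theta_1/\Delta^{1/8}$.
For $z=\pi i$, $\pi i\tau$ and $\pi i(1+\tau)$, the function $\theta_1(x+z)$ equals $\theta_2(x)$, $q^{-1/8}e^{-x/2}\theta_4(x)$ and $q^{-1/8}e^{-x/2}\theta_3(x)$, up to fourth roots of unity.
At the same points $\sigma(z)^2/\sigma(3z)^2$ equals $1$, $q^2$ and $q^2$.
All prefactors cancel in the product over sixteen roots, and we find, modulo torsion,
\begin{equation}\label{eq:genus}
\Phi_R(X)=\frac1{\Delta^2}\int_X\prod_a\frac{y_a}{\sigma(y_a)}\cdot\frac12\sum_{k=1}^4\prod_{i=1}^{16}\theta_k(x_i)\,.
\end{equation}
The last factor is the theta function of $D_{16}^+$, which begins with $1+q\,(\ch\Lambda^2V-16)$.
The first factor in the integral begins with $\hat A\,(1+q\ch\tilde T)$, and $\Delta^{-1}=q^{-1}+24+\dots$.
Hence
\begin{equation}\label{eq:const}
\Delta\,\Phi_R(X)\big|_{q^0}=\int_X\hat A\,\ch(\Lambda^2V+\tilde T+8)=\int_X\hat A\ch E\,.
\end{equation}

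\subsection{Lifting to TMF}

So far we have a class in the localization $R$, and we know its values only modulo torsion.
The following property of $M$, proved in Appendix \ref{app:detect}, lets us pass from these to \eqref{eq:goal}.
\begin{itemize}
\item[(D)] A map from $M$ to the 2-completed spectrum $KO$ which vanishes on $\pi_{4k}$ for all $k$ is null-homotopic.
\end{itemize}

Let $D$ be the cofiber of $\TMF\to R$.
By the chromatic fracture square, it is also the cofiber of $L_{K(1)}\TMF\to L_{K(1)}R$.
There is a map $KO\to L_{K(1)}\TMF$ which, together with multiplication by $\pi_0$, identifies \cite{Laures,TMFbook}
\begin{equation}
\pi_*L_{K(1)}\TMF=(\pi_*KO)[j^{\pm1}]^\wedge_2\,,\qquad\pi_*L_{K(1)}R=(\pi_*KO)((j))^\wedge_2\,,
\end{equation}
where $j$ is the modular invariant.
The map $\mathbb F_2[j^{\pm1}]\to\mathbb F_2((j))$ is injective, so the powers of $j$ extend to a 2-adic basis of $\pi_0L_{K(1)}R$.
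Hence $D$ is a completed sum of copies of $KO$.
Extending a basis once more shows that this sum is a retract of the corresponding product.
Therefore (D) also holds for maps to $\Sigma^{32}D$, and $\pi_{4k}D$ is torsion-free.

Every element of $\pi_{4k}M$ has a non-zero multiple that comes from $\tilde M$.
By \eqref{eq:genus}, a further multiple is sent by $\Phi_R$ into the image of $\pi_*\TMF$.
The composite $M\to\Sigma^{32}R\to\Sigma^{32}D$ thus vanishes on all $\pi_{4k}$, and is null.
So $\Phi_R$ lifts to a map $\Phi:M\to\Sigma^{32}\TMF$.

The groups $\pi_{4k+1}D$ are torsion, so the values of $\Phi$ are again given by \eqref{eq:genus} modulo torsion.
By \eqref{eq:const}, the difference $\rho\circ\Phi-\ind_E$ vanishes on all $\pi_{4k}$, and by (D) it is null.
This establishes \eqref{eq:goal}, hence (U), and completes the proofs of (A) and (C).

\section{Conclusions}

We have shown that no global anomaly obstructs the gauge group $Sp(16)/\Z_2$ in the Sugimoto model, on any spin manifold and for any 't~Hooft flux.
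This supplies the consistency condition that the spectrum analysis of \cite{LL} leaves untested, and removes the restriction to $Sp(16)$-bundles from \cite{HTZ}.
The normalization of $X_4$ found in \cite{LL} turns out to have a global consequence: the 2-form leaves an anomaly, which is absent when the 4-brane tadpole is cancelled as well.

Since we worked with virtual bundles, (A) also covers the system with $n$ additional 9-brane pairs \cite{Sugimoto} and gauge group $(Sp(16+n)\times Sp(n))/\Z_2$.
All stable branes of the model arise from this system by tachyon condensation, including the 3-brane which is not treated in \cite{LL}.
By anomaly matching we therefore expect none of them to obstruct the quotient, although we have not quantized their worldvolume theories.

Two questions remain.
A trivialization of the anomaly can be changed by a character of $\Omega_{10}^{\mathrm{Spin}}(K(\Z_2,2))$, and our argument does not say which of these discrete theta angles string theory selects.
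Also, our backgrounds are off-shell, and it would be interesting to see which flux sectors admit solutions in the presence of the dilaton potential.

\appendix

\section{Twisted K-theory}
\label{app:K}

On a finite complex, twisted real, complex or quaternionic bundles are modules over a bundle of matrix algebras.
They define the theories $KO_w$, $KU_w$ and $KSp_w$ \cite{DK}.
Their Atiyah--Hirzebruch spectral sequences have the untwisted $E_2$-pages, with the 8-periodic coefficients
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccc}
k&0&1&2&3&4&5&6&7\\\hline
\pi_kKO&\Z&\Z_2&\Z_2&0&\Z&0&0&0\\
\pi_kKSp&\Z&0&0&0&\Z&\Z_2&\Z_2&0
\end{array}
\end{equation}
The Chern character is a rational isomorphism.
On the generators of $\pi_0$ and $\pi_4$ it takes the values $1,2$ for $KO$ and $2,1$ for $KSp$.
An oriented bundle $N$ with $w_2(N)=w$ has a Thom class in $KO_w$, whose Chern character is the ordinary Thom class times $\hat A(N)^{-1}$.

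In eleven dimensions, a class $V_+-V_-$ of rank at least 16 is represented by a bundle, because a generic section of the ordinary bundle $\mathrm{Hom}(V_-,V_+)$ is everywhere injective.
Writing $\epsilon$ for the generator of $\pi_1KO$, the Bott sequence \cite{Karoubi} contains the exact piece
\begin{equation}\label{eq:wood}
KU_w^0\xrightarrow{\ W\mapsto W\oplus\overline W\ }\cK^0\xrightarrow{\ \epsilon\ }\cK^{-1}\,.
\end{equation}

The tensor product maps $\cK^m\times\cK^n$ to the untwisted group $KO^{m+n}$.
On a compact spin $d$-manifold $X$, integration then gives a perfect pairing
\begin{equation}\label{eq:duality}
\cK^n(X)\times\cK^{d-12-n}(X,\partial X;\R/\Z)\to KO^{-12}(\mathrm{pt};\R/\Z)=\R/\Z\,,
\end{equation}
and likewise with the absolute and relative groups exchanged.
For $w=0$ this is Poincar\'e duality combined with the Anderson self-duality of $KO$ \cite{FMS,HTZ}.
The twist is trivial on each handle of $X$, so the general case follows by induction over handles and the five lemma.

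The coefficient sequence for $\Z\to\R\to\R/\Z$ gives two consequences of \eqref{eq:duality}.
For $d=12$, the lattices $\Gamma$ and $\Gamma'$ are dual.
For a closed 11-manifold, the induced pairing on the torsion subgroup of $\cK^0$ is perfect.
It agrees up to sign with $b$ in \eqref{eq:quad}, by the $\R/\Z$ index theorem \cite{APS,HTZ} applied to the untwisted product of $y'$ with the flat class $(y,C)$.

\section{Detecting \texorpdfstring{$KO$}{KO}-classes by their indices}
\label{app:detect}

Here we prove (D).
All K-theories are completed at 2.
By the Thom isomorphism, a map $M\to KO$ is a class $g\in KO^0(\cB)$.
If it vanishes on all $\pi_{4k}$, then $\hat A\ch g=0$, and so $\ch g=0$.

The space $K(\Z,3)$ has trivial reduced mod 2 K-theory \cite{AH}, so $g$ is pulled back from $BSpin\times BH$.
The groups involved are compact, so it is enough to show that $g$ vanishes on $B(Spin(2n)\times H)$ for all large $n$.
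By the completion theorem \cite{AS}, $KO^0$ of this space is the completed real representation ring.
It injects into $KU^0(B\mathbb T)$ for a maximal torus $\mathbb T$, because $R(\mathbb T)$ is a finite extension of that Noetherian ring.
We must therefore show that $g|_{B\mathbb T}=0$.

The class $\kappa-\lambda$ defines a non-degenerate bilinear form $(\,\cdot\,,\cdot\,)$ on the cocharacter lattice $\Lambda$ of $\mathbb T$.
If $\phi\in\Lambda$ is null, the map $BU(1)\to BSpin\times BH$ which it defines lifts to $\cB$.
The Chern character is injective on $KU^0(BU(1))$, so
\begin{equation}\label{eq:null}
\phi^*g=0\qquad\text{for every null }\phi\in\Lambda\,.
\end{equation}

Let $\nu$ be the sum of a coroot of $Spin(2n)$ and a coroot of $H$, which is null.
Then
\begin{equation}
\phi(v)=(v,v)\,\nu-2(v,\nu)\,v
\end{equation}
is null for every $v\in\Lambda$.
These vectors span $\Lambda\otimes\Q$: a non-null $v\perp\nu$ gives $\nu$, and the span then contains every $v$ with $(v,\nu)\ne0$.
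Choose a basis $e_i$ of $\Lambda$ and put $v=\sum_iN^{3^i}e_i$ for an integer $N$.
Then $\phi(v)=\sum_{k=0}^dN^k\phi_k$, with $\phi_k\in\Lambda$ independent of $N$.
The exponents $3^i+3^j$ with $i\le j$ are distinct, so the $\phi_k$ include all coefficients of the quadratic map $\phi$, and they also span $\Lambda\otimes\Q$.

Suppose that $g|_{B\mathbb T}\ne0$.
The $\phi_k$ define a surjection $U(1)^{d+1}\to\mathbb T$, along which $g$ pulls back to a non-zero power series in the variables $s_k=\mathcal L_k-1$, with 2-adic integer coefficients.
Divide it by the largest possible power of 2 and reduce mod 2, to get $\bar g\ne0$ in $\mathbb F_2[[s_0,\dots,s_d]]$.
If $N$ is a power of two, restriction along $\phi(v)$ substitutes $s_k=(1+s)^{N^k}-1\equiv s^{N^k}$.
So \eqref{eq:null} gives
\begin{equation}\label{eq:contr}
\bar g\big(s,s^N,\dots,s^{N^d}\big)=0\,.
\end{equation}
Among the monomials $s_0^{a_0}\cdots s_d^{a_d}$ of $\bar g$, pick the one with the smallest $a_d$, then the smallest $a_{d-1}$, and so on.
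For $N>\max_ka_k$, it yields a strictly lower power of $s$ than every other monomial.
This contradicts \eqref{eq:contr}, and proves (D).

\end{document}
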